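\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Ai}{Ai}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Semiclassical limit of the full non-polynomial $q$-Askey scheme]{Semiclassical limit of the full \\ non-polynomial $q$-Askey scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the semiclassical asymptotics of all eight elements of the non-polynomial $q$-Askey scheme, to all orders and for all real values of the variables and parameters. This includes the oscillatory regime and a uniform Airy expansion at its boundary. For each element, we show that the exponent generates the canonical transformation between two explicit pairs of Darboux coordinates on the monodromy manifold of the corresponding Painlev\'e equation. This proves a conjecture of Lenells and Roussillon. For Painlev\'e V, we identify these pairs with the ones used to parametrize the tau function at $0$ and at $i\infty$.
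\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
The non-polynomial $q$-Askey scheme of Lenells and Roussillon \cite{LR24} consists of eight special functions. Its top element is Ruijsenaars' hypergeometric function $\mathcal R$, and the others arise along two chains of confluent limits:
\begin{equation}\label{chain1}
\mathcal R\to\mathcal H\to\mathcal S\to\mathcal X\to\mathcal Q,\qquad \mathcal H\to\mathcal L\to\mathcal W\to\mathcal M.
\end{equation}
Each element is a contour integral of a product of quantum dilogarithms. It depends on a number $b>0$, on two variables, and on up to four parameters.

The Painlev\'e equations degenerate along chains of the same shape:
\begin{equation}\label{chain2}
\mathrm{PVI}\to\mathrm{PV}\to\mathrm{PIII}_1\to\mathrm{PIII}_2\to\mathrm{PIII}_3,\qquad \mathrm{PV}\to\mathrm{PIV}\to\mathrm{PII}\to\mathrm{PI}.
\end{equation}
The solutions of each equation are parametrized by a symplectic affine cubic surface, its monodromy manifold \cite{PS}. An asymptotic expansion of the tau function singles out a pair of Darboux coordinates on this surface. The generating function between two such pairs is the main ingredient of the constant that connects the two expansions \cite{ILP,IP,LisoRou}.

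In \cite{LR}, Lenells and Roussillon studied $\mathcal M$ and $\mathcal Q$ in the semiclassical limit, where the variables are divided by $b$ and $b\to0^+$. In a certain range of the variables they obtained the leading term $g\,e^{F/b^2}$, and they related $F$ to a generating function for PI and $\mathrm{PIII}_3$, respectively. They conjectured that every element in \eqref{chain1} yields in this way a generating function for the equation at the same place in \eqref{chain2}.

In this article, we prove the conjecture and remove the restriction on the range. The function $\mathcal M$ is a ratio of two quantum dilogarithms, which gives its asymptotics for complex values of both variables (Theorem \ref{Mth}). To each of the other seven elements we attach a real quadratic polynomial $P$. The expansion has one exponential term if the discriminant of $P$ is negative and two terms if it is positive, and the transition is described by the Airy function (Theorem \ref{mainth}). We then show that $P=0$ is the equation of the monodromy manifold predicted by the conjecture, and that the exponents are generating functions on it (Theorem \ref{genth}).

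For the new cases, \cite{LR} does not say which Darboux coordinates should appear. We use the class described in Definition \ref{adapted}. Within this class, the generating function is unique up to explicit terms that depend on one variable only.

\subsection{Relations to earlier works}
The closest work is \cite{LR}. We take from it the idea of using the concavity of the real part of the phase on horizontal lines. Its theorem on $\mathcal Q$ gives the leading term of Theorem \ref{mainth} when the discriminant is negative.

Up to normalization, $\mathcal R$ is the $b$-$6j$ symbol. Its relation to hyperbolic volumes and to generating functions goes back to the physics literature \cite{NRS,TV}, and the quadratic saddle point equation appears in the volume formula of \cite{MY}. Liu, Ming, Sun, Wu, and Yang \cite{LMSWY1,LMSWY2} rigorously obtained the leading asymptotics of the $b$-$6j$ symbol for hyperbolic and for anti-de Sitter tetrahedra. These are the one-term and two-term regimes, so for $\mathcal R$ the leading terms in Theorem \ref{mainth}(a) are due to them. For flat tetrahedra, which form the transition, they found the exponential rate. Complex $b$ is considered in \cite{MengYang}. We know of no earlier proof of the asymptotics of $\mathcal H,\mathcal S,\mathcal X,\mathcal L,\mathcal W$, of the oscillatory asymptotics of $\mathcal Q$, or of the uniform transition formula.

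The surfaces we find agree with Mazzocco's correspondence \cite{Mazz} between Painlev\'e monodromy manifolds and the algebras underlying the polynomial $q$-Askey scheme.

\subsection{Outlook}
Except for $\mathcal M$, we treat only real variables and parameters; the Stokes structure at general complex values remains open. We do not compute any connection constants. We compare our Darboux coordinates with the parameters of tau function expansions for PV, and briefly for PI, PII, and $\mathrm{PIII}_3$. We do not carry out this comparison for the other equations.

\subsection{Organization of the paper}
Section \ref{sec2} contains the main results. In Section \ref{sec3}, we expand the quantum dilogarithm in a cut plane. The asymptotic formulas are proved in Section \ref{sec4}, and the statements about generating functions in Section \ref{sec5}.

\subsection{Notation}
We write $\hbar=b^2$ and $Q=b+b^{-1}$, and we assume that $0<\hbar<1/2$. All error terms refer to the limit $b\to0^+$. Square roots are principal unless stated otherwise. For a parameter $\theta_j$, we put $\tau_j=2\cosh2\pi\theta_j$.

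\section{Main results}\label{sec2}

\subsection{The quantum dilogarithm}
Let $s_b$ be the hyperbolic gamma function used in \cite{LR24,LR}, and put
\begin{equation}\label{ebdef}
e_b(z)=s_b(z)\,e^{-\frac{\pi i}{2}z^2-\frac{\pi i}{24}(b^2+b^{-2})},\qquad E(t)=e_b(t/b),\qquad L(t)=-\frac{\Li_2(-e^{2\pi t})}{2\pi i}.
\end{equation}
For $|\im t|<1/2$, one has \cite[Section 3]{LR}
\begin{equation}\label{EL}
\ln E(t)=-\int_{\R+i0}\frac{e^{-2its}\,ds}{4s\sinh(\hbar s)\sinh s},\qquad L(t)=-\int_{\R+i0}\frac{e^{-2its}\,ds}{4s^2\sinh s}.
\end{equation}
The function $E$ is meromorphic. Its zeros are the points of $\frac i2(1+\hbar)+i\Z_{\ge0}+i\hbar\Z_{\ge0}$, and its poles are the opposite points. We continue $\ln E$ and $L$ analytically from the strip to the cut plane
$$\D=\C\setminus\{is\,|\,s\in\R,\ |s|\ge1/2\}.$$
In this domain,
\begin{equation}\label{Lder}
e^{iL'(t)}=1+e^{2\pi t},\qquad L''(t)=-\pi i(1+\tanh\pi t).
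\end{equation}

\subsection{The elements of the scheme}
Let $\phi$ be an element of the scheme, and call its variables $x$ and $y$. We write $\phi_b$ for the value of $\phi$ when the variables and all parameters $\theta_j$ are divided by $b$. After substitution of \eqref{ebdef} into the integral representations of \cite[Sections 3--10]{LR24}, the Gaussian factors cancel and all eight take the same form:
\begin{equation}\label{phidef}
\phi_b=\frac1b\int_{\R-\frac{3i}8}\mathcal I(t)\,dt,\qquad
\mathcal I(t)=K\,e^{\pi r(1+\frac1\hbar)t+\frac{2\pi i}{\hbar}(2-r)yt}\,
\frac{\prod_{j=1}^mE(t-a_j)}{\prod_{k=1}^nE\big(t-c_k+\frac i2(1+\hbar)\big)}.
\end{equation}
The data $r,a_j,c_k$ are listed in Table \ref{tab1}, with $c_1=0$ when $n\ge1$. The prefactor is
$$K=e^{\frac{\pi i}{12}(1+Q^2)}\frac{\prod_{k\ge2}E\big(\frac i2(1+\hbar)-c_k\big)}{\prod_jE(-a_j)}\quad(\phi\ne\mathcal Q),\qquad
K=e^{\frac{\pi i}{12}(5Q^2-1)-\pi(1+\frac1\hbar)y}E(y)\quad(\phi=\mathcal Q).$$
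For $\phi\ne\mathcal M$, the integral converges for all real variables and parameters. For $\mathcal M$, it converges when $x\in\R$ and $0<\im y<1/2$, and it is extended meromorphically. If $c_k=0$ for some $k\ge2$, then $K=0$ and $\phi$ vanishes identically. We exclude this trivial case throughout.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|l|l}
$\phi$&$(x,y)$ in \cite{LR24}&$r$&$a_1,\dots,a_m$&$c_1,\dots,c_n$\\ \hline
$\mathcal R$&$(\sigma_s,\sigma_t)$&2&$-\theta_0-\theta_t\pm x,\ -\theta_1-\theta_t\pm y$&$0,\ -2\theta_t,\ -\theta_0-\theta_1-\theta_t\pm\theta_\infty$\\
$\mathcal H$&$(\sigma_s,\nu)$&2&$-\theta_0-\theta_t\pm x,\ y-\theta_t-\theta_*/2$&$0,\ -2\theta_t,\ -\theta_0-\theta_t-\theta_*$\\
$\mathcal S$&$(\sigma_s,\rho)$&2&$-\theta_0-\theta_t\pm x,\ y-\theta_t$&$0,\ -2\theta_t$\\
$\mathcal X$&$(\sigma_s,\omega)$&2&$-\theta\pm x,\ y-\theta/2$&$0$\\
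$\mathcal Q$&$(\sigma_s,\eta)$&1&$\pm x$&none\\
$\mathcal L$&$(\lambda,\mu)$&2&$x-\theta_t-\theta/2,\ y-\theta_t-\theta/4$&$0,\ -2\theta_t,\ -\theta-\theta_t$\\
$\mathcal W$&$(\kappa,\omega)$&1&$x-\theta_t$&$0,\ -2\theta_t$\\
$\mathcal M$&$(\zeta,\omega)$&1&$x$&$0$
\end{tabular}
\medskip
\caption{The eight elements. An entry containing $\pm$ stands for two entries.}\label{tab1}
\end{table}

\subsection{The semiclassical limit}
Define the phase and the amplitude by
\begin{align}
f(t)&=f_0+\pi rt+2\pi i(2-r)yt+\sum_jL(t-a_j)-\sum_kL\big(t-c_k+\tfrac i2\big),\label{fdef}\\
g(t)&=g_0\exp\Big(\pi rt-\frac i2\sum_kL'\big(t-c_k+\tfrac i2\big)\Big).\label{gdef}
\end{align}
Here $f_0=\frac{5\pi i}{12}-\pi y+L(y)$ and $g_0=e^{\frac{3\pi i}4-\pi y}$ for $\mathcal Q$. For the other elements,
$$f_0=\frac{\pi i}{12}-\sum_jL(-a_j)+\sum_{k\ge2}L\big(\tfrac i2-c_k\big),\qquad g_0=e^{\frac{\pi i}4}\prod_{k\ge2}\sqrt{1-e^{-2\pi c_k}}.$$

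Let $d,X,Y,U,V$ be as in Table \ref{tab2}, and put
$$u=e^{2\pi(t-d)},\qquad\gamma_k=e^{2\pi(d-c_k)},\qquad W=(-1)^r\prod_k(1-\gamma_ku),\qquad\kappa=g_0\,e^{\pi r(d-\frac i2)}.$$
The table is arranged so that $UV=e^{-2\pi(2-r)y}\prod_j(1+e^{2\pi(t-a_j)})$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c}
$\phi$&$d$&$X$&$Y$&$U$&$V$\\ \hline
$\mathcal R$&$-\theta_t-\frac{\theta_0+\theta_1}2$&$2\cosh2\pi x$&$2\cosh2\pi y$&$1+\alpha^{-1}Xu+\alpha^{-2}u^2$&$1+\alpha Yu+\alpha^2u^2$\\
$\mathcal H$&$-\theta_0-\theta_t$&$2\cosh2\pi x$&$e^{-2\pi(y+\theta_0-\theta_*/2)}$&$1+Xu+u^2$&$1+Yu$\\
$\mathcal S$&$-\theta_0-\theta_t$&$2\cosh2\pi x$&$e^{-2\pi(y+\theta_0)}$&$1+Xu+u^2$&$1+Yu$\\
$\mathcal X$&$-\theta$&$2\cosh2\pi x$&$e^{-2\pi(y+\theta/2)}$&$1+Xu+u^2$&$1+Yu$\\
$\mathcal Q$&$0$&$2\cosh2\pi x$&$e^{-2\pi y}$&$1+Xu+u^2$&$Y$\\
$\mathcal L$&$-\theta-\theta_t$&$e^{-2\pi(x+\theta/2)}$&$e^{-2\pi(y+3\theta/4)}$&$1+Xu$&$1+Yu$\\
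$\mathcal W$&$-\theta_t$&$e^{-2\pi x}$&$e^{-2\pi y}$&$1+Xu$&$Y$\\
$\mathcal M$&$0$&$e^{-2\pi x}$&$e^{-2\pi y}$&$1+Xu$&$Y$
\end{tabular}
\medskip
\caption{Algebraic data. In the first row, $\alpha=e^{\pi(\theta_1-\theta_0)}$.}\label{tab2}
\end{table}

Define the polynomial $P(u)=P_2u^2+P_1u+P_0$ by
\begin{equation}\label{Pdef}
UV-W=u^{r-1}P(u).
\end{equation}
Let $\Gamma_j$ be the $j$th elementary symmetric function of the $\gamma_k$, with $\Gamma_j=0$ for $j>n$. Then
\begin{align*}
\mathcal R:\quad&P=(\alpha X+\alpha^{-1}Y+\Gamma_3)u^2+(XY+\alpha^2+\alpha^{-2}-\Gamma_2)u+\alpha^{-1}X+\alpha Y+\Gamma_1,\\
\mathcal H,\mathcal S,\mathcal X:\quad&P=(Y+\Gamma_3)u^2+(XY+1-\Gamma_2)u+X+Y+\Gamma_1,\\
\mathcal Q:\quad&P=Yu^2+XYu+Y+1,\\
\mathcal L:\quad&P=\Gamma_3u^2+(XY-\Gamma_2)u+X+Y+\Gamma_1,\\
\mathcal W:\quad&P=u^2+(XY-\tau_t)u+Y+1,\\
\mathcal M:\quad&P=(XY-1)u+Y+1.
\end{align*}
For $\phi\ne\mathcal M$ and real variables and parameters, we have $P_0>0$ and $P_2>0$. We put $\Delta=P_1^2-4P_0P_2$. A root $u$ of $P$ with $\im u\le0$ corresponds to a unique $t$ with $-\frac12\le\im t\le0$, and we define its \emph{exponent} to be $F(u)=f(t)$.

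\begin{theorem}[Semiclassical limit of the scheme]\label{mainth}
Let $\phi\in\{\mathcal R,\mathcal H,\mathcal S,\mathcal X,\mathcal Q,\mathcal L,\mathcal W\}$, let the variables and parameters be real, and let $N\ge1$.

\smallskip
\noindent{\rm(a)} Locally uniformly on the set $\Delta\ne0$,
\begin{equation}\label{mainexp}
\phi_b=\kappa\sum_{\substack{P(u)=0\\ \im u\le0}}\frac{e^{F(u)/\hbar}}{\sqrt{iP'(u)}}\bigg(1+\sum_{l=1}^{N-1}C_l(u)\hbar^l+O(\hbar^N)\bigg),
\end{equation}
where the $C_l$ are rational functions of $u$, $e^{2\pi x}$, and $e^{2\pi y}$. If $\Delta<0$, the sum has one term. If $\Delta>0$, it has two terms, and their exponents have the same real part.

\smallskip
\noindent{\rm(b)} Each point with $\Delta=0$ has a neighborhood in which, uniformly,
\begin{equation}\label{airyexp}
\phi_b=e^{F_0/\hbar}\bigg[\hbar^{-\frac16}\Ai\Big(\frac{-\xi}{\hbar^{2/3}}\Big)\sum_{l=0}^{N-1}A_l\hbar^l+\hbar^{\frac16}\Ai'\Big(\frac{-\xi}{\hbar^{2/3}}\Big)\sum_{l=0}^{N-1}B_l\hbar^l+O\Big(\hbar^{N-\frac12}e^{-\frac{2}{3\hbar}\xi_-^{3/2}}\Big)\bigg].
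\end{equation}
Here $F_0,\xi,A_l,B_l$ are analytic functions of the variables and parameters, $\xi$ is real with the sign of $\Delta$, and $\xi_-=\max(-\xi,0)$. The values of $f$ at the two coalescing saddle points are $F_0\pm\frac{2i}3\xi^{3/2}$. On $\Delta=0$, we have $A_0=2\pi g(t_0)|2/f'''(t_0)|^{1/3}\neq0$, where $t_0$ is the double saddle point.
\end{theorem}

Let $F_\pm$ be the exponents of the roots $(-P_1\pm\sqrt\Delta)/(2P_2)$. The leading terms of \eqref{mainexp} are
\begin{align*}
\phi_b&=\kappa|\Delta|^{-\frac14}e^{F_-/\hbar}\big(1+O(\hbar)\big),&&\Delta<0,\\
\phi_b&=2\kappa\Delta^{-\frac14}e^{\frac{F_++F_-}{2\hbar}}\bigg(\cos\Big(\frac{F_+-F_-}{2i\hbar}-\frac\pi4\Big)+O(\hbar)\bigg),&&\Delta>0.
\end{align*}
For $\mathcal Q$, we have $\kappa=e^{\frac{\pi i}4-\pi y}$ and $\Delta=4e^{-4\pi y}(\sinh^22\pi x-e^{2\pi y})$. The first line is then the formula of \cite[Theorem 2.4]{LR}, with the error improved from $O(b)$ to $O(b^2)$.

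\begin{theorem}[Semiclassical limit of $\mathcal M$]\label{Mth}
We have $\mathcal M_b=E(-y)/E\big(\frac i2(1+\hbar)-x-y\big)$. Define the exponent of $\mathcal M$ by $F=L(-y)-L(\frac i2-x-y)$. Then, locally uniformly for $(x,y)\in\C^2$ with $y\in\D$ and $\frac i2-x-y\in\D$,
$$\mathcal M_b=\frac{e^{F/\hbar}}{(1-e^{-2\pi(x+y)})^{1/2}}\bigg(1+\sum_{l=1}^{N-1}C_l\hbar^l+O(\hbar^N)\bigg).$$
The square root means $\exp\big(\frac i2L'(\frac i2-x-y)\big)$, and the $C_l$ are rational in $e^{2\pi x}$ and $e^{2\pi y}$.
\end{theorem}

The excluded points are those at which zeros or poles of $\mathcal M_b$ accumulate. The only real ones lie on the line $x+y=0$, where $\mathcal M_b$ has a pole.

\subsection{Painlev\'e generating functions}
The monodromy manifold of a Painlev\'e equation is a surface $\mathfrak M=\{\Phi(x_1,x_2,x_3)=0\}$ with the symplectic form $\Omega=\pm\,dx_1\wedge dx_2/\partial_{x_3}\Phi$. The sign is a convention. Up to signs of the coordinates, the polynomials are \cite{PS,CMR}
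\begin{align*}
\mathrm{PVI}:\quad&x_1x_2x_3+x_1^2+x_2^2+x_3^2-s_1x_1-s_2x_2-s_3x_3+s_4,\\
\mathrm{PV}:\quad&x_1x_2x_3+x_1^2+x_2^2-(s_1+s_2s_3)x_1-(s_2+s_1s_3)x_2-s_3x_3+s_3^2+s_1s_2s_3+1,\\
\mathrm{PIII}_1:\quad&x_1x_2x_3+x_1^2+x_2^2+(1+s_1s_2)x_1+(s_1+s_2)x_2+s_1s_2,\\
\mathrm{PIII}_2:\quad&x_1x_2x_3+x_1^2+x_2^2+s_1x_1+x_2,\\
\mathrm{PIII}_3:\quad&x_1x_2x_3+x_1^2+x_2^2+x_2,\\
\mathrm{PIV}:\quad&x_1x_2x_3+x_1^2-(s_2^2+s_1s_2)x_1-s_2^2(x_2+x_3)+s_2^2+s_1s_2^3,\\
\mathrm{PII}:\quad&x_1x_2x_3-x_1-x_2-x_3+s_1,\\
\mathrm{PI}:\quad&x_1x_2x_3+x_1+x_2+1.
\end{align*}
The equations $\mathrm{PIII}_{1},\mathrm{PIII}_2,\mathrm{PIII}_3$ are those of type $D_6,D_7,D_8$. For $\mathrm{PIII}_3$, one also meets the double cover $y_1y_2y_3+y_1^2+y_2^2+1=0$, where $(x_1,x_2,x_3)=(y_1y_2,y_2^2,y_3)$.

\begin{definition}\label{adapted}
Let $X$ be a regular function on $\mathfrak M$, written as $X=2\cosh2\pi x$ or as a constant times $e^{-2\pi x}$. We call $(x,p)$ a \emph{Darboux pair adapted to $X$} if
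$$\Omega=2\pi i\,dx\wedge dp\qquad\text{and}\qquad\C(e^{2\pi x},e^{ip})=\C(\mathfrak M)(e^{2\pi x}),$$
where $\C(\mathfrak M)$ is the field of rational functions on $\mathfrak M$. A \emph{generating function} between two such pairs $(x,p)$ and $(y,\tilde p)$ is a function $G$ with $dG=p\,dx-\tilde p\,dy$.
\end{definition}

The second condition says that $e^{2\pi x}$ and $e^{ip}$ are birational coordinates on $\mathfrak M$, or on the double cover on which $e^{2\pi x}$ is defined. Without it, one could add an arbitrary function of $x$ to $p$.

Put $Z=u$ for $\mathcal M$, and $Z=P_2u+Z_*$ otherwise. Here $Z_*=\alpha^2+\alpha^{-2}$ for $\mathcal R$, $Z_*=1$ for $\mathcal H,\mathcal S,\mathcal X$, and $Z_*=0$ for $\mathcal Q,\mathcal L,\mathcal W$. The dictionary between the scheme and the monodromy manifolds is Table \ref{tab3}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
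\begin{tabular}{c|c|l|l}
$\phi$&equation&$(x_1,x_2,x_3)$&parameters\\ \hline
$\mathcal R$&PVI&$(-X,-Y,Z)$&$s_1=\tau_0\tau_t+\tau_1\tau_\infty$, $s_2=\tau_1\tau_t+\tau_0\tau_\infty$, $s_3=\tau_0\tau_1+\tau_t\tau_\infty$,\\
&&&$s_4=\tau_0\tau_t\tau_1\tau_\infty+\tau_0^2+\tau_t^2+\tau_1^2+\tau_\infty^2-4$\\
$\mathcal H$&PV&$(-e^{2\pi\theta_0}Y,e^{2\pi\theta_0}Z,-X)$&$s_1=\tau_t$, $s_2=\tau_0$, $s_3=e^{2\pi\theta_*}$\\
$\mathcal S$&$\mathrm{PIII}_1$&$(-Z,Y,-X)$&$s_1=e^{-2\pi(\theta_0+\theta_t)}$, $s_2=e^{2\pi(\theta_t-\theta_0)}$\\
$\mathcal X$&$\mathrm{PIII}_2$&$(Y,-Z,-X)$&$s_1=e^{-2\pi\theta}$\\
$\mathcal Q$&$\mathrm{PIII}_3$&$(Z,Y,X)$&\\
$\mathcal L$&PIV&$(Z,-X,-Y)$&$s_1=\tau_t$, $s_2=e^{-2\pi\theta}$\\
$\mathcal W$&PII&$(Z,-X,\tau_t-Z-XY)$&$s_1=\tau_t$\\
$\mathcal M$&PI&$(-Z,Y,-X)$&
\end{tabular}
\medskip
\caption{From the scheme to the monodromy manifolds.}\label{tab3}
\end{table}

\begin{theorem}[The exponents are Painlev\'e generating functions]\label{genth}
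Let $\phi$ be any element of the scheme, and let $\mathfrak M$ be the monodromy manifold of the corresponding Painlev\'e equation. Let $F=F(x,y)$ be any exponent in Theorem \ref{mainth}{\rm(a)} or Theorem \ref{Mth}, continued analytically.

\smallskip
\noindent{\rm(a)} Table \ref{tab3} identifies the surface $\{(X,Y,u)\,|\,P(u)=0\}$ birationally with $\mathfrak M$. The functions $X$ and $Y$ are regular on $\mathfrak M$, and $\Omega=dY\wedge dX/P'(u)$ for one choice of the sign.

\smallskip
\noindent{\rm(b)} The pairs $(x,\partial_xF)$ and $(y,-\partial_yF)$ are Darboux pairs adapted to $X$ and $Y$, respectively. Hence $F$ is the generating function between them.

\smallskip
\noindent{\rm(c)} If $(x,p)$ and $(y,\tilde p)$ are any Darboux pairs adapted to $X$ and $Y$, then their generating function is $F+A(x)+B(y)$, where $e^{iA'}$ is rational in $e^{2\pi x}$ and $e^{iB'}$ is rational in $e^{2\pi y}$.
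\end{theorem}

In (c), each of $A$ and $B$ is therefore a finite sum of dilogarithms of one variable plus a quadratic polynomial. The relation between $\mathcal Q$ and the $\mathrm{PIII}_3$ generating function in \cite[Theorem 2.4]{LR} has this form. For $\mathcal M$, the function $-F(\frac i2-i\zeta,-\frac i2-i\omega)$ solves the differential equations of \cite[Definition 2.1]{LR}, for suitable branches of the logarithms. For $\mathcal W$, the variables are given by $x_2=-e^{-2\pi x}$ and $1-x_1x_3=-e^{-2\pi y}$. These are the Stokes data that govern the asymptotics of PII along the positive and the negative real axis; see \cite{ILP,ILTZ}.

\subsection{The function $\mathcal H$ and the Painlev\'e V tau function}
In \cite[Section 1.4]{LNR}, the expansions of the PV tau function at $0$ and at $i\infty$ are parametrized by pairs $(\sigma,\eta)$ and $(\nu,\rho)$. Write $\vartheta_0,\vartheta_t,\vartheta_*$ for the parameters of that paper, and let $A_\pm=2e^{\mp\pi i\vartheta_*}\cos2\pi\vartheta_0+2e^{\pm\pi i\vartheta_*}\cos2\pi\vartheta_t$. The transformation between the two pairs put forward in \cite[Conjecture C]{LNR} is
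\begin{equation}\label{LNR1}
e^{2\pi i\nu}=X_-,\qquad e^{2\pi i\rho}=1-X_+X_-,
\end{equation}
where $X_\pm$ are defined by
\begin{align}\nonumber
2X_\pm\sin^22\pi\sigma={}&A_\pm-A_\mp\cos2\pi\sigma\\ \label{LNR2}
&\mp2i\sum_{\epsilon=\pm1}e^{2\pi i\epsilon\eta\mp\pi i\epsilon\sigma}\big(\cos2\pi(\vartheta_t-\epsilon\sigma)-\cos2\pi\vartheta_0\big)\sin\pi(\vartheta_*-\epsilon\sigma).
\end{align}
The next result makes precise a link with $\mathcal H$ that was expected in \cite[Section 1.3]{LR}.

\begin{corollary}\label{PVcor}
Continue the exponent $F$ of $\mathcal H$ analytically to $\theta_j=i\vartheta_j$, $x=\frac i2-i\sigma$, $y=\frac i2-i\nu$. Put
$$G=F+L\big(\theta_0-\tfrac{\theta_*}2-y\big)+L\big(\theta_t+\tfrac{\theta_*}2-y\big),$$
and define $\eta$ and $\rho$ by $dG=2\pi i(\rho\,d\nu-\eta\,d\sigma)$. Then \eqref{LNR1} and \eqref{LNR2} hold.
\end{corollary}

\section{Semiclassical limit of the quantum dilogarithm}\label{sec3}

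When $\Delta\ge0$, our contour leaves the strip covered by \cite[Proposition 3.2]{LR}. We therefore need the following version of a well-known expansion (compare \cite{AK}). For $\delta\in(0,1)$, let $\D_\delta$ be the set of $t$ with $|\im t|\le1/\delta$ whose distance from $\C\setminus\D$ is at least $\delta$. Define $\beta_l$ by $w/\sinh w=\sum_{l\ge0}\beta_l(2iw)^{2l}$, so that $\beta_0=1$ and $\beta_1=\frac1{24}$.

\begin{proposition}\label{Eprop}
For each $N\ge1$, uniformly for $t\in\D_\delta$,
$$\ln E(t)=\sum_{l=0}^{N-1}\beta_l\hbar^{2l-1}L^{(2l)}(t)+O(\hbar^{2N-1}).$$
\end{proposition}

\begin{proof}
Suppose first that $\re t\le0$. Then either $|\im t|\le(1-\delta)/2$ or $\re t\le-\delta/2$. Hence there are $\Theta<\pi/2$, close to $\pi/2$, and $c>0$, both depending only on $\delta$, such that
\begin{equation}\label{wedge}
(2|\im t|-1)\cos\Theta+2\re t\,\sin\Theta\le-c.
\end{equation}
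The integrands in \eqref{EL} have poles only on the imaginary axis, and none between $0$ and $\pi i$. For $|\im t|<1/2$, we may thus replace the contour by the two rays $s=i\pm\varrho e^{\pm i\Theta}$, $\varrho\ge0$. On these rays, \eqref{wedge} gives $|e^{-2its}/\sinh s|\le Ce^{-c\varrho}$. The new integrals therefore continue $\ln E$ and $L$ analytically to all $t$ under consideration.

For $w=\hbar s$ with $s$ on the rays, we have
$$\bigg|\frac w{\sinh w}-\sum_{l=0}^{N-1}\beta_l(2iw)^{2l}\bigg|\le C|w|^{2N}.$$
For $|w|\le2$ this is Taylor's theorem. For $|w|\ge2$ it holds because $|\re w|\ge c'|w|$, so that $w/\sinh w$ is bounded. We multiply by $-e^{-2its}/(4\hbar s^2\sinh s)$ and integrate. Since the factor $(2is)^{2l}$ acts as $\partial_t^{2l}$, the claim follows for $\re t\le0$.

For $\re t\ge0$, use the inversion formulas
$$\ln E(t)+\ln E(-t)=-\frac{\pi it^2}\hbar-\frac{\pi i}{12}\Big(\hbar+\frac1\hbar\Big),\qquad L(t)+L(-t)=-\pi it^2-\frac{\pi i}{12}.$$
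They show that the remainders at $t$ and $-t$ add up to $-\pi i\hbar/12$ if $N=1$, and to $0$ if $N\ge2$.
\end{proof}

By \eqref{Lder}, each derivative $L^{(k)}$ with $k\ge2$ is a rational function of $e^{2\pi t}$ that is bounded on $\D_\delta$. Taylor's theorem then gives, uniformly on $\D_\delta$,
\begin{equation}\label{shifted}
\ln E\Big(t+\frac{i\hbar}2\Big)=\frac{L(t)}\hbar+\frac i2L'(t)+\sum_{l=1}^{N-1}\beta_l'\,\hbar^lL^{(l+1)}(t)+O(\hbar^N)
\end{equation}
for some constants $\beta_l'$.

\section{Semiclassical limit of the scheme: Proof of Theorems \ref{mainth} and \ref{Mth}}\label{sec4}

Until Section \ref{Msec}, we assume that $\phi\ne\mathcal M$ and that the variables and parameters are real. Let $\Sigma$ be the strip $-\frac12<\im t<0$.

\subsection{The integrand}
The functions $f$ and $g$ are analytic outside the cuts $a_j\pm i[\frac12,\infty)$, $c_k+i[0,\infty)$, and $c_k-i[1,\infty)$. All poles of $\mathcal I$ lie on these cuts. The cuts meet $\overline\Sigma$ only at the points $a_j\pm\frac i2$ or $c_k$ that lie on its boundary, namely $a_j-\frac i2$ and $c_k$. We call these the singular points.

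Applying Proposition \ref{Eprop} and \eqref{shifted} to every factor $E$ in \eqref{phidef}, including those in $K$, we obtain
\begin{equation}\label{Iexp}
\mathcal I(t)=e^{f(t)/\hbar}g(t)\bigg(1+\sum_{l=1}^{N-1}h_l(t)\hbar^l+O(\hbar^N)\bigg).
\end{equation}
This holds uniformly on sets where $\im t$ is bounded and the distance to the cuts is bounded below, and locally uniformly in the variables and parameters. On such sets, the $h_l$ are bounded and $|g(t)|\le Ce^{2\pi|\re t|}$. The $h_l$ are rational in $u,e^{2\pi x},e^{2\pi y}$.

\subsection{The saddle points}
By \eqref{Lder} and \eqref{Pdef},
\begin{equation}\label{eif}
e^{if'(t)}=\frac{UV}W=1+\frac{u^{r-1}P(u)}W.
\end{equation}
For a nonsingular $t\in\overline\Sigma$, put $\Theta=-2\pi\im t\in[0,\pi]$. Then
\begin{equation}\label{ref}
\re f'(t)=\pi r-\sum_{j=1}^m\chi_j-\sum_{k=1}^n\psi_k,
\end{equation}
where
$$\chi_j=-\arg\big(1+e^{2\pi(t-a_j)}\big)\in[0,\Theta],\qquad\psi_k=\arg\big(1-e^{2\pi(t-c_k)}\big)\in[0,\pi-\Theta].$$
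For $t\in\Sigma$, these angles lie in the open intervals. Next, $\re L''(t)=\pi\im\tanh\pi t$ has the sign of $\im t$ when $|\im t|<\frac12$. Consequently,
\begin{equation}\label{concave}
\re f''(t)<0\qquad\text{for }t\in\Sigma.
\end{equation}
Thus $\re f$ is strictly concave on each horizontal line in $\Sigma$.

\begin{lemma}\label{rootlemma}
If $P(u)=0$ and $\im u\le0$, then the corresponding $t\in\overline\Sigma$ is nonsingular and $f'(t)=0$.
\end{lemma}

\begin{proof}
The singular points correspond to the zeros of $UV$, which are negative, and to the zeros of $W$, which are positive. At a root of $P$ we have $UV=W$, so $t$ is nonsingular. By \eqref{eif}, $f'(t)\in2\pi\Z$. By \eqref{ref},
$$\pi\big(r-\max(m,n)\big)\le f'(t)\le\pi r.$$
Table \ref{tab1} shows that it only remains to exclude the value $2\pi$ when $r=2$, and the value $-2\pi$ when $\phi=\mathcal R$.

If $f'(t)=2\pi$, then all $\chi_j$ and $\psi_k$ vanish. So $u$ is real, and all linear factors of $UV$ and $W$ are positive. This gives $UV>1>W$ if $u>0$, and $UV<1<W$ if $u<0$, contradicting $UV=W$.

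If $\phi=\mathcal R$ and $f'(t)=-2\pi$, then all $\chi_j$ and $\psi_k$ are maximal, so $u$ is again real. Both $UV$ and $W$ are monic of degree four. If $u>0$, then $\gamma_ku>1$ for all $k$, whence $W<u^4<UV$. If $u<0$, the same argument gives $UV<u^4<W$. This is again a contradiction.
\end{proof}

If $\Delta<0$, we obtain one saddle point $t_0\in\Sigma$, which is simple by \eqref{concave}. If $\Delta\ge0$, the roots are real, and they have the same sign because $P_0P_2>0$. Both saddle points then lie on the same boundary line of $\Sigma$. Put $\varepsilon=-1$ if this line is $\im t=0$ (positive roots), and $\varepsilon=1$ if it is $\im t=-\frac12$ (negative roots). Thus $i\varepsilon$ points into $\Sigma$.

\begin{lemma}\label{Jlemma}
If $\Delta\ge0$, the saddle points lie in an open interval $J$ of the boundary line that contains no singular point. On $J$, we have $f'=iv$, where $v$ is real and has the sign of $\varepsilon P(u)$. The zeros of $v$ have the same multiplicities as the roots of $P$.
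\end{lemma}

\begin{proof}
By \eqref{ref}, $\re f'$ is a nonincreasing step function on the boundary line, and it drops at each singular point. Its zero set is therefore an open interval $J$ free of singular points, and $J$ contains the saddle points. On $J$, equation \eqref{eif} reads
$$e^{-v}=\frac{UV}{W}=1+\frac{u^r}{W}\,\frac{P(u)}u.$$
If $u>0$, then $UV>0$ and hence $W>0$. If $u<0$, then $W$ has the sign $(-1)^r$. In both cases $u^r/W>0$. So $v$ has the sign of $-P(u)/u$, which is that of $\varepsilon P(u)$. The formula also gives the multiplicities.
\end{proof}

\begin{lemma}\label{amplemma}
At a saddle point that corresponds to a simple root $u$,
$$g(t)\,\frac{\sqrt{2\pi}}{\sqrt{-f''(t)}}=\frac\kappa{\sqrt{iP'(u)}}.$$
\end{lemma}

\begin{proof}
Differentiating \eqref{eif} at a root, and squaring \eqref{gdef}, we get
\begin{equation}\label{fpp}
f''(t)=-2\pi i\,\frac{u^rP'(u)}W,\qquad g(t)^2=\kappa^2\,\frac{u^r}W.
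\end{equation}
This proves the identity up to sign. By \eqref{gdef}, \eqref{ref}, and $f'(t)=0$,
$$\arg\frac{g(t)}\kappa=\frac12\Big(r(\pi-\Theta)-\sum_k\psi_k\Big)=\frac12\Big(\sum_j\chi_j-r\Theta\Big).$$
Since $r\le2$ and $m,n\le r+2$, the absolute value of this number is at most $\min(\Theta,\pi-\Theta)$.

If $\Delta<0$, then $iP'(u)>0$, and $|\arg\sqrt{-f''}|<\pi/4$ by \eqref{concave}. If $\Delta>0$, then $\arg(g/\kappa)=0$, and both square roots have argument $\pm\pi/4$. In either case the arguments of the two sides differ by less than $\pi$, so the sign is correct.
\end{proof}

\subsection{The contour}
Let $\Lambda$ be the value of $\re f$ at the saddle points. If $\Delta>0$, the two values agree, because $\re f$ is constant on $J$.

\begin{lemma}\label{contourlemma}
There is a contour $\mathcal C$, consisting of a compact arc and two horizontal rays in $\Sigma$, with the following properties.
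\begin{enumerate}
\item[(i)] It avoids the cuts and passes through the saddle points, and $\re f<\Lambda$ at all its other points.
\item[(ii)] $\re f'>0$ at the endpoint of the left ray, and $\re f'<0$ at the endpoint of the right ray.
\item[(iii)] For small $b$, it may replace the contour in \eqref{phidef}.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Delta<0$, take the horizontal line through $t_0$. Then (i) and (ii) follow from \eqref{concave}.

Suppose that $\Delta\ge0$. Choose $s_-\in J$ slightly to the left of the saddle points and $s_+\in J$ slightly to the right of them. By Lemma \ref{Jlemma}, we can arrange that
$$\varepsilon v(s_\pm)>0,\qquad\pm v(s_\pm)v'(s_\pm)>0.$$
For a small $\delta>0$, let the arc be
$$t(s)=s+i\delta v(s),\qquad s\in[s_-,s_+].$$
It avoids the cuts, since $J$ contains no singular point. Its endpoints lie in $\Sigma$, and we attach horizontal rays to them. Uniformly on $[s_-,s_+]$, Taylor's theorem gives
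$$\re f(t(s))=\Lambda-\delta v(s)^2+O\big(\delta^2v(s)^2\big),\qquad\re f'(t(s))=-\delta v(s)v'(s)+O(\delta^2).$$
For small $\delta$, the first formula proves (i) on the arc and the second proves (ii). By \eqref{concave}, (i) then holds on the rays as well.

To prove (iii), note that no cut lies between $\mathcal C$ and the line $\im t=-\frac38$. So we only need decay between the tails of the two contours. By \eqref{ref}, $\re f'\to\pi r>0$ as $\re t\to-\infty$, while
$$\re f'\to\pi r-m\Theta-n(\pi-\Theta)\qquad\text{as }\re t\to+\infty.$$
The latter limit is negative at $\Theta=3\pi/4$, by Table \ref{tab1}. It is also negative at the height of the right ray, by (ii) and \eqref{concave}. Being affine in $\Theta$, it is negative at all heights in between. Hence, by \eqref{Iexp}, $\mathcal I$ decays exponentially between the tails when $b$ is small, and Cauchy's theorem applies.
\end{proof}

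\subsection{Proof of Theorem \ref{mainth}}
Fix a base point in the space of real variables and parameters, and construct $\mathcal C$ for this point. Properties (ii) and (iii) persist for the same $\mathcal C$ in a neighborhood of the base point. Remove from $\mathcal C$ a short subarc around each saddle point. By (i), (ii), and \eqref{concave}, there is a $c>0$ such that
$$\re f(t)\le\Lambda-c(1+|\re t|)$$
on the rest of $\mathcal C$, uniformly in a smaller neighborhood. By \eqref{Iexp}, this part contributes $O(e^{(\Lambda-c/2)/\hbar})$ to $\phi_b$. It remains to evaluate the integrals over the short subarcs.

\smallskip
(a) The saddle points are simple. At the base point, the tangent vector $T$ of $\mathcal C$ at a saddle point satisfies $\re(-f''T^2)>0$. Indeed, $T=1$ if $\Delta<0$, while $T=1+i\delta v'$ and $\re(-f''T^2)=2\delta(v')^2$ if $\Delta>0$. So each subarc joins the two valleys of its saddle point.

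By the Morse lemma with parameters, we can write $f=F(u)-w^2/2$ near the saddle point, and we deform the middle of the subarc to a real interval in $w$. Laplace's method \cite[Chapter 4]{Olver} applied to \eqref{Iexp} gives the contribution
$$e^{F(u)/\hbar}\,g\,\frac{\sqrt{2\pi}}{\sqrt{-f''}}\bigg(1+\sum_{l=1}^{N-1}C_l\hbar^l+O(\hbar^N)\bigg),$$
uniformly near the base point. The root is principal because $\arg T$ is small. Only integer powers of $\hbar$ occur because the odd Gaussian moments vanish. Each $C_l$ is a polynomial in $1/f''$, the higher derivatives of $f$, and the derivatives of $\ln g$ and $h_1,\dots,h_l$, together with the $h_j$ themselves. It is therefore rational as claimed. Lemma \ref{amplemma} now yields \eqref{mainexp}.

\smallskip
(b) At the base point, $v$ has a double zero $t_0$ and $\varepsilon v''(t_0)>0$. By the theorem of Chester, Friedman, and Ursell \cite{CFU}, there is a holomorphic coordinate $w$ near $t_0$ such that
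$$f=F_0+i\big(\tfrac13w^3-\xi w\big),$$
where $w$, $F_0$, and $\xi$ depend analytically on the variables and parameters. Near the base point, $f'$ is purely imaginary on the boundary line close to $t_0$, by \eqref{ref}. We can therefore take $\xi$ real and $w$ real on this line. Then $\varepsilon\,dw/dt>0$ on the line, and $\Sigma$ corresponds to $\im w>0$. The critical points $w=\pm\sqrt\xi$ correspond to the roots of $P$, so $\xi$ has the sign of $\Delta$, and $\Lambda=\re F_0-\frac23\xi_-^{3/2}$.

At the base point, $\mathcal C$ is tangent to the boundary line at $t_0$. So the endpoints $w_\pm$ of a short enough subarc satisfy $0<\im w_\pm<\pm\frac12\re w_\pm$, and this persists nearby. We join $w_-$ to $w_+$ by a path made of two vertical segments and a horizontal segment at height $\sqrt{\xi_-}$. For $w=w_1+iw_2$,
$$\re\Big[i\big(\tfrac13w^3-\xi w\big)\Big]=-w_2w_1^2+\tfrac13w_2^3+\xi w_2.$$
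This is at most $-\frac23\xi_-^{3/2}$ on the horizontal segment. For small $\xi$, it decreases with $w_2$ on the vertical segments. Hence $|e^{f/\hbar}|\le e^{\Lambda/\hbar}$ on the whole path, and the remainder in \eqref{Iexp} contributes $O(\hbar^{N-1/2}e^{\Lambda/\hbar})$ to $\phi_b$.

Each other term of \eqref{Iexp} leads to an integral $\int H(w)e^{i(w^3/3-\xi w)/\hbar}dw$ with $H$ holomorphic. For the leading term, $H=\varepsilon g\,dt/dw$. Write $H=H_0+H_1w+(w^2-\xi)\tilde H(w)$, where $H_0$ and $H_1$ are independent of $w$. An integration by parts replaces $(w^2-\xi)\tilde H$ by $i\hbar\tilde H'$, up to boundary terms that are exponentially smaller than the stated error. After $N$ such steps, the remaining integral is estimated in the same way as the remainder above. In the terms with $H_0$ and $H_1$, we extend the path horizontally to infinity, again with a negligible error, and use
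\begin{align*}
\int e^{i(w^3/3-\xi w)/\hbar}dw&=2\pi\hbar^{\frac13}\Ai(-\xi\hbar^{-\frac23}),&
\int we^{i(w^3/3-\xi w)/\hbar}dw&=-2\pi i\hbar^{\frac23}\Ai'(-\xi\hbar^{-\frac23}).
\end{align*}
Together with the factor $1/b=\hbar^{-1/2}$, this gives \eqref{airyexp}. When $\Delta=0$, we have $\varepsilon\,dt/dw=|2/f'''(t_0)|^{1/3}$ at $t_0$, which gives the value of $A_0$. \qed

\subsection{Proof of Theorem \ref{Mth}}\label{Msec}
We use the integral analog of Ramanujan's summation formula \cite[Appendix]{FKV}, \cite[Appendix A]{AK}. The quantum dilogarithm of these papers is $1/e_b$. For $a\in\R$ and $0<\im z<Q/2$, the formula gives
$$\int_{\R-i0}e^{\pi Qs+2\pi izs}\frac{e_b(s-a)}{e_b(s+\frac{iQ}2)}\,ds=e^{-\frac{\pi i}{12}(1+Q^2)}\,\frac{e_b(-a)\,e_b(-z)}{e_b(\frac{iQ}2-a-z)}.$$
Taking $(s,a,z)=(t,x,y)/b$ and multiplying by $K$, we obtain the closed form of $\mathcal M_b$. It extends to all $(x,y)$ by meromorphic continuation. The expansion now follows from Proposition \ref{Eprop} and \eqref{shifted}. \qed

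\section{Generating functions: Proof of Theorem \ref{genth} and Corollary \ref{PVcor}}\label{sec5}

\subsection{The cubic surfaces}
Put $\Psi=P$ for $\mathcal M$. For the other elements, put
$$\Psi=P_2P=(Z-Z_*)^2+P_1(Z-Z_*)+P_0P_2.$$
In all cases $\partial_Z\Psi=P'(u)$, and $u\mapsto Z$ is a birational map from $\{P=0\}$ to $\{\Psi=0\}$. Expanding, we find
\begin{align*}
\mathcal R:\quad&\Psi=XYZ+X^2+Y^2+Z^2+s_1X+s_2Y-s_3Z+s_4,\\
\mathcal H,\mathcal S,\mathcal X:\quad&\Psi=XYZ+Y^2+Z^2+\Gamma_3X+(\Gamma_1+\Gamma_3)Y-(1+\Gamma_2)Z+\Gamma_2+\Gamma_1\Gamma_3,\\
\mathcal Q:\quad&\Psi=XYZ+Y^2+Z^2+Y,\\
\mathcal L:\quad&\Psi=XYZ+Z^2-\Gamma_2Z+\Gamma_3(X+Y+\Gamma_1),\\
\mathcal W:\quad&\Psi=XYZ+Z^2-\tau_tZ+Y+1,\\
\mathcal M:\quad&\Psi=XYZ-Z+Y+1.
\end{align*}
Only the first line needs explanation. Let $\beta=e^{\pi(\theta_0+\theta_1)}$ and $Z_*'=\beta^2+\beta^{-2}$. Then
$$\Gamma_1=\beta^{-1}\tau_t+\beta\tau_\infty,\qquad\Gamma_2=Z_*'+\tau_t\tau_\infty,\qquad\Gamma_3=\beta\tau_t+\beta^{-1}\tau_\infty.$$
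Moreover, $Z_*+Z_*'=\tau_0\tau_1$ and $Z_*Z_*'=\tau_0^2+\tau_1^2-4$. It follows that
$$P_1=XY+2Z_*-s_3,\qquad P_0P_2=X^2+Y^2+Z_*XY+s_1X+s_2Y+\tau_t^2+\tau_\infty^2+Z_*'\tau_t\tau_\infty,$$
and these two formulas give the first line.

In the notation of Table \ref{tab3}, the numbers $\gamma_k$ are $(s_1,s_2)$ for $\mathcal S$, and $s_1$ for $\mathcal X$. For $\mathcal H$, we have
$$\Gamma_1=e^{-2\pi\theta_0}s_1+s_3,\qquad\Gamma_2=e^{-4\pi\theta_0}+e^{-2\pi\theta_0}s_1s_3,\qquad\Gamma_3=e^{-4\pi\theta_0}s_3.$$
For $\mathcal L$, we have $\Gamma_1=1+s_1s_2$, $\Gamma_2=s_2^2+s_1s_2$, and $\Gamma_3=s_2^2$. Substitution now shows that $\Psi=e^{-4\pi\theta_0}\Phi$ for $\mathcal H$, and that $\Psi=\Phi$ for the remaining elements other than $\mathcal W$. In these seven cases, the change of variables only permutes and rescales the coordinates, and the cubic term has coefficient one on both sides. Hence $dY\wedge dX/\partial_Z\Psi=\pm\,dx_1\wedge dx_2/\partial_{x_3}\Phi$.

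For $\mathcal W$, Table \ref{tab3} gives $\Phi=X\Psi$. The resulting map $\{\Psi=0\}\to\mathfrak M$ is an isomorphism, with inverse $(X,Y,Z)=(-x_2,x_1x_3-1,x_1)$. The forms agree up to sign because
$$\frac{dX\wedge dY}{\partial_Z\Psi}=\frac{dZ\wedge dX}{\partial_Y\Psi}\qquad\text{and}\qquad\partial_Y\Psi=1-x_1x_2=-\partial_{x_3}\Phi.$$
This proves Theorem \ref{genth}(a).

\subsection{The Darboux pairs}
Suppose that $\phi\ne\mathcal M$, and let $u$ be a simple root of $P$. We use subscripts for partial derivatives. Since $f_t=0$ at the saddle point, $F_x=f_x$ and $F_y=f_y$. By \eqref{fdef} and \eqref{Lder},
\begin{equation}\label{momentum}
e^{iF_x}=\prod_j\bigg(\frac{1+e^{-2\pi a_j}}{1+e^{2\pi(d-a_j)}u}\bigg)^{\partial a_j/\partial x},
\end{equation}
except that the numerators are replaced by $1$ for $\mathcal Q$. If $r=2$, the same formula holds with $y$ in place of $x$. Furthermore, $e^{iF_y}=e^{-2\pi d}/u$ for $\mathcal W$, and $e^{iF_y}=-(1+e^{2\pi y})/u$ for $\mathcal Q$. For $\mathcal M$, the root is $u=(1+Y)/(1-XY)$, and direct differentiation gives
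$$e^{iF_x}=1-XY=\frac{1+X}{1+Xu},\qquad e^{iF_y}=\frac1u.$$

Thus, in every case, $e^{iF_x}$ is a nonconstant M\"obius function of $u$ with coefficients in $\C(e^{2\pi x})$. Since $P$ has degree one in $Y$, we have $\C(\mathfrak M)=\C(X,u)$. Therefore
$$\C(\mathfrak M)(e^{2\pi x})=\C(e^{2\pi x},u)=\C(e^{2\pi x},e^{iF_x}).$$
Since $P$ also has degree one in $X$, the same argument applies to $(y,-F_y)$.

We turn to the symplectic form. Let $\phi\neq\mathcal M$. We have $f_{xy}=0$, so $F_{xy}=-f_{tx}f_{ty}/f_{tt}$. By \eqref{eif},
$$if_{tx}=X'(x)\frac{U_X}U,\qquad if_{ty}=Y'(y)\frac{V_Y}V.$$
Table \ref{tab2} shows that $U_XV_Y=u^r$, and $UV=W$ at the root. Using \eqref{fpp}, we arrive at
\begin{equation}\label{mixed}
F_{xy}=\frac i{2\pi}\,\frac{X'(x)Y'(y)}{P'(u)}.
\end{equation}
For $\mathcal M$, both sides of \eqref{mixed} equal $-2\pi iXY/(1-XY)$. Hence, for all eight elements,
$$2\pi i\,dx\wedge dF_x=2\pi i\,dy\wedge d(-F_y)=2\pi iF_{xy}\,dx\wedge dy=\frac{dY\wedge dX}{P'(u)}=\Omega.$$
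All these identities persist under analytic continuation. This proves Theorem \ref{genth}(b).

Finally, let $(x,p)$ be another pair adapted to $X$. Then $e^{i(p-F_x)}$ is a rational function of $e^{2\pi x}$ and $e^{iF_x}$. Since $dx\wedge d(p-F_x)=0$, it does not depend on $e^{iF_x}$. So $p=F_x+A'(x)$, where $e^{iA'}$ is rational in $e^{2\pi x}$. In the same way, $\tilde p=-F_y-B'(y)$. This proves Theorem \ref{genth}(c). \qed

\subsection{Proof of Corollary \ref{PVcor}}
Put $k=e^{\pi\theta_*-2\pi\theta_0}$, so that $k^2=\Gamma_3$ and $Y=ke^{-2\pi y}$. Define $X_-=-Y/k$ and $X_+=Z/k$. Then $X_-=e^{2\pi i\nu}$. By the $y$-version of \eqref{momentum}, $e^{iF_y}=(1+Y/\gamma_1)/(1+Yu)$. Since $2\pi\rho=-G_y$, we obtain
$$e^{2\pi i\rho}=e^{-iF_y}\Big(1+\frac Y{\Gamma_3}\Big)\Big(1+\frac Y{\gamma_1}\Big)=(1+Yu)\Big(1+\frac Y{\Gamma_3}\Big)=1+\frac{YZ}{\Gamma_3}=1-X_+X_-.$$
This is \eqref{LNR1}.

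It remains to show that $X_\pm$ satisfy \eqref{LNR2}. Let $w=e^{2\pi x}=-e^{-2\pi i\sigma}$. Since $2\pi\eta=F_x$, formula \eqref{momentum} gives
$$z:=e^{2\pi i\eta}=\frac{1+\gamma_1w}{w(\gamma_1+w)}\cdot\frac{1+wu}{1+u/w}.$$
Fix a generic $w$. The functions $Y=(W/U-1)/u$ and $Z=(Y+\Gamma_3)u+1$ of $u$ are regular at $0$ and $\infty$. Their only poles are simple ones at $u=-w$ and $u=-1/w$, that is, at $z=\infty$ and $z=0$. Hence $X_\pm$ are linear combinations of $z$, $1$, and $z^{-1}$.

Letting $u\to-w$, we find that the coefficient of $z$ in $X_-$ is
$$\frac{(\gamma_1+w)(1+\gamma_2w)(1+\gamma_3w)}{k(1-w^2)^2}=\frac{ie^{\pi i\sigma}\big(\cos2\pi(\vartheta_t-\sigma)-\cos2\pi\vartheta_0\big)\sin\pi(\vartheta_*-\sigma)}{\sin^22\pi\sigma}.$$
The coefficient of $z$ in $X_+$ is $w$ times this. The symmetry $(w,z)\mapsto(1/w,1/z)$ gives the coefficients of $z^{-1}$. These four coefficients agree with \eqref{LNR2}.

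For fixed $\sigma$, the equation $\Phi=0$ is a conic:
$$X_+^2+X_-^2+2\cos(2\pi\sigma)X_+X_--A_+X_+-A_-X_-=\text{const}.$$
Insert the expansions of $X_\pm$ and compare the coefficients of $z$ and $z^{-1}$. This shows that the constant terms of $X_\pm$ are the coordinates of the center of the conic, namely $(A_\pm-A_\mp\cos2\pi\sigma)/(2\sin^22\pi\sigma)$. Thus \eqref{LNR2} holds. \qed

\end{document}
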